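# The maximal number of singular points of a surface of any degree in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic 2, a normal surface of degree $d\ge 3$ in $\mathbb P^3$ has at most $\lceil (d-1)^3/2\rceil$ singular points, and this bound is attained for every $d$. The extremal surfaces are exactly the strange nodal surfaces, and they form a smooth irreducible rational variety. The same holds in $\mathbb P^n$ for every odd $n\ge3$, with the bound $\lceil (d-1)^n/2\rceil$. We also find the exact maximum for non-strange surfaces of every degree, and we classify the quartic surfaces with at least 12 singular points.

## 1. Introduction

We work over an algebraically closed field $K$ of characteristic 2.

### Previous results

The maximal number of singular points of a normal cubic surface is 4. For normal quartics, Catanese [C] proved the bound 16 and found examples with 14 singular points. The best known results are due to Catanese and Schütt.

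* **[CS2, Theorem 1].** A normal quartic has at most 14 singular points. If it has 14, they are nodes and the minimal resolution is a supersingular K3 surface. The variety of quartics with 14 nodes contains an irreducible component of dimension 24.
* **[CS3, Theorem 2].** If the minimal resolution is not a supersingular K3 surface, there are at most 12 singular points. If there are 12, they have type $A_1$ or $A_2$, with at most three of type $A_2$. The variety of quartics with 12 nodes contains an irreducible component of dimension 22.

These two components are given by the equations $az^4+z^2Q(x)+B(x)=0$ and $\ell_0\ell_1\ell_2\ell_3+q^2=0$. In [C, §1 and §2.4] it is asked whether every quartic with 14 nodes belongs to the first family. Quartics with 13 singular points occur in [DK].

For $d\ge5$, the classical class formula gives the bound $d(d-1)^2/2$, and I know of no earlier determination of the maximum in characteristic 2. Over $\mathbb C$, the maximal number of nodes is 31 for $d=5$ [B1] and 65 for $d=6$ [JR]. It is at most $\frac49d(d-1)^2$ in general [M].

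### New results

Throughout, $n\ge3$ is **odd**, $d\ge3$, and $X=V(F)\subset\mathbb P^n$ is a hypersurface of degree $d$. Subscripts on equations denote partial derivatives. We assume that the singular scheme
$$\Sigma=V(F,F_0,\dots,F_n)$$
is finite. For $n=3$ this means that $X$ is normal. Let $\nu(X)$ be the number of points of $\Sigma$, and let $\tau(X)$ be its length, the total Tjurina number. A *node* is a double point with smooth projective tangent cone, and $X$ is *nodal* if all its singular points are nodes.

We call $X$ *strange*, with *centre* $[v]$, if $\partial_vF=\sum v_iF_i$ is identically zero for some $v\neq0$. Equivalently, in suitable coordinates $F$ contains only even powers of $x_n$. Geometrically, the dual variety of $X$ lies in a hyperplane. Put
$$N=\left\lceil \frac{(d-1)^n}{2}\right\rceil .$$

**Theorem A.**

1. We have $\tau(X)\le 2N$, with equality if and only if $X$ is strange.
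2. We have $\nu(X)\le N$, with equality if and only if $X$ is strange and nodal.
3. The hypersurfaces with $\nu(X)=N$ form a nonempty, smooth, irreducible, rational variety of dimension
$$n-1+\sum_{j=0}^{\lfloor d/2\rfloor}\binom{d-2j+n-1}{n-1}.$$

For $n=3$ and $d=4$ this answers the question of [C] affirmatively: the 24-dimensional component of [CS2] is the whole variety of quartics with 14 nodes.

**Theorem B.** Let $X\subset \mathbb P^3$ be a normal surface of degree $d$ which is not strange. Then $\tau(X)\le 2M$ and $\nu(X)\le M$, where
$$M=\begin{cases}\frac12(d-1)(d^2-3d+3)& d\text{ odd},\\[2pt] \frac12\,d\,(d^2-4d+6)& d\text{ even}.\end{cases}$$
Both bounds are attained for every $d\geq 3$.

For surfaces the first values are as follows.

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| maximum $N$ | 4 | 14 | 32 | 63 | 108 | 172 | 256 | 365 |
| non-strange maximum $M$ | 3 | 12 | 26 | 54 | 93 | 152 | 228 | 330 |

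**Theorem C.** Let $X$ be a normal quartic surface with at least 12 singular points. Then exactly one of the following holds.

1. $X$ is strange, its singularities are
$$14A_1,\qquad 12A_1+A_3,\qquad 10A_1+2A_3\qquad\text{or}\qquad 11A_1+A_5,$$
and its minimal resolution is a unirational, hence supersingular, K3 surface.
2. $X$ is projectively equivalent to $V(x_0x_1x_2x_3+q^2)$ for a quadratic form $q$, its singularities are $12A_1$, and its minimal resolution is an ordinary K3 surface.

All five configurations occur. The quartics with singularities exactly $12A_1$ form an irreducible family of dimension 22.

Thus the $A_2$ points allowed by [CS3] do not occur, and no quartic has singularities exactly $13A_1$.

The proofs do not use the results of [C, CS2, CS3]. The main idea is to compare $\tau(X)$ with the Tjurina number of the cone over a general hyperplane section of $X$.

## 2. Local facts

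Let $P\in\Sigma$, and let $\phi$ be an equation of $X$ in affine coordinates $y_1,\dots,y_n$ centred at $P$. By Euler's formula, the length of $\Sigma$ at $P$ is
$$\tau_P=\dim_K K[[y]]/(\phi,\phi_1,\dots,\phi_n).$$
Let $\mathfrak m=(y_1,\dots,y_n)$. In characteristic 2 we have $\phi_{ii}=0$, so the Hessian $(\phi_{ij}(P))$ is alternating. Since $n$ is odd, its corank $\kappa$ is odd. Reducing modulo $\mathfrak m^2$ gives
$$\tau_P\ge1+\kappa\ge2,\qquad\text{and hence}\qquad 2\nu(X)\le\tau(X).\tag{1}$$

Suppose that $\kappa=1$, and choose the coordinates so that the kernel of the Hessian is the $y_n$-axis. Then $C=V(\phi_1,\dots,\phi_{n-1})$ is a smooth formal curve with parameter $t=y_n$. Put $h(t)=\phi|_C$. By the chain rule $h'=\phi_n|_C$, so
$$\tau_P=\dim_K K[[t]]/(h,h').\tag{2}$$
The splitting lemma (see [GK] for characteristic 2) transforms $\phi$ into $y_1y_2+\dots+y_{n-2}y_{n-1}+h(t)$. Thus $P$ has type $A_k$, where $k+1=\operatorname{ord}h$. The nodes are the points of type $A_1$, and they have $\tau_P=2$.

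**Lemma 2.1.** Let $X$ be strange and let $P\in\Sigma$.

(a) If $\kappa=1$, then $P$ has type $A_{2m-1}$ for some $m\geq 1$, and $\tau_P=2m$.

(b) If $n=3$ and $\kappa=3$, then $\tau_P\ge8$.

*Proof.* Let $[v]$ be a centre. If $P\ne[v]$, choose the hyperplane at infinity through $[v]$. Then $\sum a_i\phi_i=0$ for a constant vector $a\ne0$. If $P=[v]$, every monomial of $\phi$ has degree congruent to $d$ modulo 2, so $\sum y_i\phi_i=d\cdot\phi$.

(a) If $P\neq[v]$, then $a$ spans the kernel of the Hessian, so $\phi_n=0$. If $P=[v]$, then $d$ is even because $\phi$ has a nonzero quadratic part. Restricting $\sum y_i\phi_i=0$ to $C$ then gives $th'=0$. In both cases $h'=0$. Hence $\operatorname{ord}h$ is even, and it equals $\tau_P$ by (2).

(b) If $P\ne[v]$, or if $d$ is odd, the ideal $(\phi,\phi_1,\phi_2,\phi_3)$ is generated by three elements of $\mathfrak m^2$. Its colength is therefore at least 8. If $P=[v]$ and $d$ is even, then $\phi\equiv\ell^2 \bmod \mathfrak m^4$ for a linear form $\ell$. The ideal then lies in $(\ell^2)+\mathfrak m^3$, which has colength at least 9. ∎

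**Lemma 2.2.** Let $E$ be a vector space of forms of degree $d$, and let $U\subset\mathbb P^n$ be open. Suppose that for each $P\in U$ the subspace $E_P$ of forms singular at $P$ has codimension at least $n$ and contains a form with a node at $P$. Then all singular points in $U$ of a general member of $E$ are nodes.

*Proof.* The pairs $(F,P)$ with $P$ a singular point of $V(F)$ that is not a node form a closed subset of $E\times U$. Its fibre over $P$ is a proper closed subset of $E_P$, so has dimension at most $\dim E-n-1$. The subset therefore has dimension less than $\dim E$. ∎

## 3. Comparison with a cone

By Bertini's theorem, a general hyperplane $H$ misses $\Sigma$ and cuts $X$ in a smooth hypersurface. Choose coordinates with $H=\{x_0=0\}$. Put $R=K[x_1,\dots,x_n]$ and write
$$F=f+x_0\,g+x_0^2(\cdots),\qquad f\in R_d,\quad g\in R_{d-1}.$$
Define
$$J=(f_1,\dots,f_n),\qquad A=R/J,\qquad T=A/fA.$$
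The algebra $T$ is finite-dimensional because $V(f)\subset H$ is smooth.

**Lemma 3.1.** We have $\tau(X)\le\dim T-\dim gT$.

*Proof.* Since $\Sigma\cap H=\emptyset$, we have $\tau(X)=\dim R/\mathfrak a$, where $\mathfrak a$ is generated by $F,F_0,\dots,F_n$ evaluated at $x_0=1$. The ideal of top-degree forms of elements of $\mathfrak a$ has the same colength as $\mathfrak a$. It contains $f,g,f_1,\dots,f_n$. ∎

We shall use the following case of Bott's formula, which holds in every characteristic:
$$H^b(\mathbb P^r,\Omega^a(j))=0\quad\text{for }0<b<r,\text{ unless }a=b\text{ and }j=0.\tag{3}$$

**Lemma 3.2.** We have $\dim T=2N$. If $d$ is even, then $J$ is the saturated ideal of a finite scheme $\Gamma\subset H$ of length $((d-1)^n+1)/d$, and $f$ is a nonzerodivisor on $A$.

For $n=3$, the length of $\Gamma$ is also computed in [CS2, §3.1].

*Proof.* If $d$ is odd, then $f\in J$ by Euler's formula. So $T=A$ is a complete intersection of length $(d-1)^n=2N$.

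Let $d$ be even, and put $r=n-1$, which is even. The Euler relation $\sum x_if_i=0$ says that $(f_1,\dots,f_n)$ is a section of the rank $r$ bundle
$$\Omega^1_{H}(d)=\ker\bigl(\mathcal O(d-1)^{n}\to\mathcal O(d)\bigr).$$
Its zero scheme $\Gamma=V(J)$ misses the hypersurface $V(f)$, so it is finite. Its length is therefore the top Chern class
$$c_r(\Omega^1_H(d))=\sum_{i=0}^{n-1}\binom ni(d-1)^i(-d)^{n-1-i}=\frac{(d-1)^n+1}{d}.\tag{4}$$

Let $\Theta$ be the tangent bundle of $H$. The Koszul complex of the section is a resolution
$$0\to\mathcal K_r\to\dots\to\mathcal K_1\to\mathcal I_\Gamma\to0,\qquad \mathcal K_i=\Lambda^i(\Theta(-d))\cong\Omega^{r-i}(n-id).$$
Since $r$ is even, $i-1\ne r-i$. So (3) gives $H^{i-1}(\mathcal K_i(j))=0$ for $2\le i\le r$ and all $j$. It follows that $H^0(\Theta(j-d))\to H^0(\mathcal I_\Gamma(j))$ is onto for all $j$.

By the Euler sequence, every section of a twist of $\Theta$ is a combination of the $\partial/\partial x_i$ with polynomial coefficients. Hence $H^0(\mathcal I_\Gamma(j))=J_j$, that is, $J$ is saturated.

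As $f$ vanishes nowhere on $\Gamma$, it is a nonzerodivisor on $A$. Thus $\dim T=d\cdot\operatorname{length}\Gamma=(d-1)^n+1=2N$. ∎

Inequality (1) and these two lemmas already give $2\nu(X)\le\tau(X)\le2N$. The next lemma controls equality. It is related to Beauville's study [B2] of hypersurfaces whose hyperplane sections have constant moduli.

**Lemma 3.3.** Suppose that $X$ is singular and not strange. Then for general $H$ the restrictions of $F_0,\dots,F_n$ to $H$ are linearly independent. In particular $g\notin J$, so $g\ne0$ in $T$.

*Proof.* Suppose not. Then the closed set
$$I=\{([v],H):\ \partial_vF|_H=0\}\subset\mathbb P^n\times(\mathbb P^n)^\vee$$
maps onto the second factor. Its fibres over the first factor are finite, because no $\partial_vF$ is zero. So $I$ has an irreducible component $I_0$ of dimension $n$ that maps onto both factors.

Let $W=V(F_0,\dots,F_n)$. Since $W\cap X$ is finite, $\dim W\le1$. Consider
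$$\psi=(F_0:\dots:F_n):\ \mathbb P^n\setminus W\to\mathbb P^n .$$
Its image lies in no hyperplane, but by assumption it maps each $H\setminus W$ into a hyperplane. If the closure of the image were a curve, $\psi$ would therefore be constant on each $H\setminus W$. Any two points lie on a hyperplane, so $\psi$ would be constant, which is absurd. Thus the image has dimension at least 2.

Bertini's irreducibility theorem holds in every characteristic [J, Théorème 6.10]. It says that, for a morphism from an irreducible variety to projective space with image of dimension at least 2, the preimage of a general hyperplane is irreducible. As $W$ contains no divisor, the set $V(\partial_vF)$ is irreducible for general $v$.

For a general point $([v],H)$ of $I_0$ we conclude that $V(\partial_vF)=H$ as sets. But $V(\partial_vF)$ contains the nonempty set $\Sigma$, which a general $H$ misses. This is a contradiction. ∎

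## 4. Proof of Theorem A

Let $E$ be the space of forms of degree $d$ containing only even powers of $x_n$. They have centre $p=(0:\dots:0:1)$.

**Step 1: a general member of $E$ is nodal.** We apply Lemma 2.2 to $U=\mathbb P^n\setminus\{p\}$. The stabiliser of $p$ in $\mathrm{GL}_{n+1}$ preserves $E$ and is transitive on $U$, so it suffices to consider $P=(1:0:\dots:0)$.

The $n$ forms $x_0^d,\ x_0^{d-1}x_1,\dots,x_0^{d-1}x_{n-1}$ lie in $E$ and have independent 1-jets at $P$. The form
$$x_0^{d-2}(x_1x_2+\dots+x_{n-2}x_{n-1}+x_n^2)\in E$$
has a node at $P$. So the lemma applies. Finally, $E$ contains $x_n^d$ or $x_0x_n^{d-1}$, so its general member is not singular at $p$.

**Step 2: every $F\in E$ with $\Sigma$ finite has $\tau(X)=2N$.** If $d$ is odd, then $\Sigma=V(F_0,\dots,F_{n-1})$, and Bézout's theorem applies.

Let $d$ be even, and suppose first that $p\notin X$. Projection from $p$ is a finite map $\pi:X\to\mathbb P^{n-1}$ of degree $d$. Since $\sum_{i<n}x_iF_i=0$, the tuple $(F_0,\dots,F_{n-1})$ is a section of $\pi^*\Omega^1(d)$, and its zero scheme is $\Sigma$. As $X$ is Cohen–Macaulay, (4) gives
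$$\tau(X)=d\cdot c_{n-1}(\Omega^1(d))=2N.$$
Over the open subset of $E$ where $\Sigma$ is finite, the singular schemes are the fibres of a finite morphism, so their length is upper semicontinuous. Thus $\tau(X)\ge2N$ also when $p\in X$. The reverse inequality was proved in §3.

**Step 3: parts 1 and 2.** If $X$ is singular and not strange, Lemmas 3.1–3.3 give $\tau(X)<2N$. Together with Step 2 this proves part 1.

By (1), $\nu(X)\le N$. If equality holds, then $\tau(X)=2N$, so $X$ is strange. Moreover every singular point has $\tau_P=2$ and hence $\kappa=1$, so it is a node by Lemma 2.1(a). Conversely, a strange nodal hypersurface has $\tau(X)/2=N$ nodes.

**Step 4: the centre is unique.** Otherwise we may assume that $F_{n-1}=F_n=0$. If $d$ is odd, $\Sigma$ is then cut out by $n-1$ equations, so it is not finite.

If $d$ is even, $\Sigma$ is cut out by the $n$ forms $F_0,\dots,F_{n-2},F$, so these are a regular sequence. The syzygies of $F_0,\dots,F_{n-2}$ are then generated by the Koszul syzygies, whose coefficients have degree $d-1\ge2$. This contradicts the linear syzygy $\sum_{i\le n-2}x_iF_i=0$.

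**Step 5: part 3.** The incidence scheme
$$\mathcal P=\{([v],[F]):\ \partial_vF=0\}$$
is a projective bundle over $\mathbb P^n$ with fibre $\mathbb P(E)$. Its scheme-theoretic fibre over $[F]$ is a linear subspace of $\mathbb P^n$. When $\Sigma$ is finite, Step 4 shows that this fibre is empty or one reduced point. So the proper map $\mathcal P\to|\mathcal O(d)|$ is a closed immersion over the open set where $\Sigma$ is finite.

Being nodal is an open condition. By Steps 1 and 3, the locus $\nu=N$, with its reduced structure, is therefore isomorphic to a nonempty open subset of $\mathcal P$. It is smooth, irreducible and rational of dimension $n+\dim E-1$, which is the stated number. ∎

## 5. Proof of Theorem B

From now on $n=3$, so $H=\mathbb P^2$. We have
$$2N-2M=\begin{cases}(d-1)(d-2)&d\text{ odd},\\ d(d-3)&d\text{ even}.\end{cases}$$

### 5.1. The upper bound

Let $X$ be singular and not strange, and let $H$ be general, so that $g\notin J$. By Lemmas 3.1 and 3.2 and inequality (1), it suffices to prove that $\dim gT\ge2N-2M$. Put
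$$\mathfrak c=\{a\in R:\ ag\in(J,f)\},\qquad s=2d-5.$$
Then $\dim gT=\dim R/\mathfrak c$.

**Lemma 5.1.** We have $\mathfrak c_s\ne R_s$.

*Proof.* If $d$ is odd, $T$ is a complete intersection with socle in degree $3d-6=(d-1)+s$. The pairing $T_{d-1}\times T_s\to T_{3d-6}$ is perfect and $g\neq0$, so $gT_s\ne0$.

If $d$ is even, the Koszul resolution of Lemma 3.2 reads
$$0\to\mathcal O(3-2d)\to\Theta(-d)\to\mathcal I_\Gamma\to0 .$$
Consider the composites of connecting homomorphisms
$$\delta_j:\ H^0(\mathcal O_\Gamma(j))\to H^1(\mathcal I_\Gamma(j))\to H^2(\mathcal O(j+3-2d)).$$
They commute with multiplication by forms, and they vanish on restrictions of forms to $\Gamma$. The map $\delta_{-1}$ is injective, because $H^0(\mathcal O(-1))=0$ and, by (3),
$$H^1(\Theta(-d-1))=H^1(\Omega^1(2-d))=0.$$

Since $f$ is invertible on $\Gamma$, we can form $u=g/f\in H^0(\mathcal O_\Gamma(-1))$. It is nonzero because $J$ is saturated and $g\notin J$. Hence $\delta_{-1}(u)$ is a nonzero element of $H^2(\mathcal O(2-2d))$. By Serre duality there is $a\in R_s$ with
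$$\delta_{s-1}(au)=a\,\delta_{-1}(u)\ne0 .$$
So $au$ is not the restriction of a form. This means that $ag\notin(J,f)$. ∎

We now use a Macaulay–Gotzmann argument of the kind familiar from Noether–Lefschetz theory; compare [K].

Choose a nonzero linear form $\lambda$ on $R_s$ that vanishes on $\mathfrak c_s$. Define a homogeneous ideal $\mathfrak b\supset\mathfrak c$ by
$$\mathfrak b_j=\{a\in R_j:\ \lambda(aR_{s-j})=0\}\quad (j\le s),\qquad \mathfrak b_j=R_j\quad(j>s).$$
Let $h_j=\dim(R/\mathfrak b)_j$. By construction $h_j=h_{s-j}>0$ for $0\le j\le s$.

Put $e=d-1$ if $d$ is odd, and $e=d$ if $d$ is even. Since $\mathfrak b\supset(J,f)$, the forms in $\mathfrak b_j$ have no common zero in $\mathbb P^2$ when $j\ge e$.

We need the following cases of two theorems that hold over any field [BH, §§4.2–4.3]. Let $k_j$ be the Hilbert function of the quotient of $R$ by a homogeneous ideal, and suppose that $k_j\le j$ for some $j\geq1$.

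* **Macaulay:** $k_{j+1}\le k_j$.
* **Gotzmann:** if the ideal is generated in degree $j$ and $k_{j+1}=k_j$, then $k_i=k_j$ for all $i\ge j$.

They imply
$$0<h_j\le j\ \text{ and }\ j\ge e-1\quad\Longrightarrow\quad h_{j+1}<h_j.\tag{5}$$
Indeed, otherwise $h_{j+1}=h_j$. By Macaulay's theorem, the ideal generated by $\mathfrak b_j$ then agrees with $\mathfrak b$ in degree $j+1$. By Gotzmann's theorem it has Hilbert polynomial $h_j>0$. So the forms in $\mathfrak b_{j+1}$ have a common zero, contrary to $j+1\ge e$.

We claim that
$$h_j\ge s-j+1\qquad\text{for }e-1\le j\le s.\tag{6}$$
This holds for $j=s$, and we use descending induction. If $e-1\le j<s$ and $h_j\le s-j$, then $h_j\le j$, since $j\ge d-2$. So (5) gives $h_{j+1}<s-j$, contrary to the induction hypothesis.

By symmetry, $\dim R/\mathfrak b=2\sum_{j=d-2}^{s}h_j$. For odd $d$, (6) gives
$$\dim gT\ge 2\bigl(1+\dots+(d-2)\bigr)=(d-1)(d-2).$$
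For even $d$, (6) covers $j\ge d-1$ and gives $h_{d-1}\ge d-3$. Macaulay's theorem then forces $h_{d-2}\ge d-3$. Hence
$$\dim gT\ge2\bigl(1+\dots+(d-3)\bigr)+2(d-3)=d(d-3).$$
This proves the upper bounds.

### 5.2. Sharpness

For $d=3$, the cubic $x_0x_1x_2+x_3^3=0$ is not strange and has three singular points. For $d\ge4$ we construct a nodal surface with $M$ nodes. It has $\tau=2M<2N$, so it is not strange by Theorem A.

Let $L=\{x_0=x_1=0\}$, $L'=\{x_2=x_3=0\}$ and $U=\mathbb P^3\setminus(L\cup L')$. The group $\mathrm{GL}_2\times\mathrm{GL}_2$ is transitive on $U$. Put $P=(1:0:1:0)\in U$.

We consider only forms $F$ all of whose monomials have even total degree in $x_0,x_1$. They satisfy $x_0F_0+x_1F_1=0$, so
$$F_0=x_1G,\qquad F_1=x_0G,\qquad\deg G=d-2 .$$
Here $G|_L$ is the coefficient of $x_0x_1$ when $F$ is viewed as a polynomial in $x_0,x_1$.

A point of $L$ where $F|_L$ vanishes to order exactly 2 and $G\ne0$ is a node. Indeed, if $t$ is a parameter on $L$, the tangent cone there is $\alpha x_0^2+\beta x_0x_1+\gamma x_1^2+\epsilon t^2$ with $\beta\epsilon\ne0$.

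**Even $d\ge4$.** In this case we also have $F_2=x_3G'$ and $F_3=x_2G'$ with $\deg G'=d-2$. Let $E$ be the vector space of those $F$ for which $F|_L$ and $F|_{L'}$ are squares. It is invariant under $\mathrm{GL}_2\times\mathrm{GL}_2$. It contains
$$x_0^d,\qquad x_0x_1x_2^{d-2},\qquad x_0^{d-2}x_2x_3,$$
which have independent 1-jets at $P$. It also contains
$$x_0x_1x_2^{d-3}x_3+x_0^{d-2}(x_0+x_2)^2,$$
which has a node at $P$. By Lemma 2.2, a general $F\in E$ has only nodes in $U$.

For general $F$, the form $F|_L$ has $d/2$ distinct double zeros, and $G$ is nonzero at them. So $X\cap L$ consists of $d/2$ nodes. The same holds for $L'$ and $G'$. The scheme $V(F,G,G')$ thus misses both lines and equals $\Sigma\cap U$. By Bézout's theorem it has length $d(d-2)^2$. The number of nodes is
$$\tfrac12d(d-2)^2+d=M.$$

**Odd $d\ge5$.** Let $E$ be the vector space of those $F$ with $F|_L=x_2a^2$ for some binary form $a$ of degree $(d-1)/2$. The subspace where $F|_L=0$ is invariant under $\mathrm{GL}_2\times\mathrm{GL}_2$. This subspace contains
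$$x_0^{d-1}x_2,\qquad x_0^{d-2}x_1x_2,\qquad x_0^{d-1}x_3,$$
which have independent 1-jets at $P$. It also contains
$$x_0^{d-2}x_1x_3+x_0^{d-3}x_2(x_0+x_2)^2,$$
which has a node at $P$. So Lemma 2.2 applies to $E$ on $U$.

Let $F\in E$ be general. On $L'$, the partials $F_2,F_3$ restrict to two general binary forms, so they have no common zero there. On $L$ we have $F_2=a^2$. The zeros of $a$ are simple and $x_2G\ne0$ at them. Hence the singular points on $L$ are $(d-1)/2$ nodes.

The scheme $V(G,F_2,F_3)$ misses both lines, and it equals $\Sigma\cap U$ by Euler's formula. The number of nodes is therefore
$$\tfrac12(d-2)(d-1)^2+\tfrac12(d-1)=M.$$
This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Let $X$ be a normal quartic with $\nu(X)\ge12$, and put $W=V(F_0,F_1,F_2,F_3)$.

### 6.1. The strange case

Here $\tau(X)=28$, so every singular point has $\tau_P\le28-22=6$. By Lemma 2.1, each has type $A_{2m_P-1}$, and $\sum m_P=14$. The partitions of 14 into at least 12 parts give exactly the four listed configurations. All singularities are rational double points, so the minimal resolution is a K3 surface.

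For unirationality we follow the idea of [CS2, §3.5]. Write $F=az^4+z^2Q(x)+B(x)$, where $x$ denotes three variables, and let
$$Y=V(aw^2+wQ+B)\subset\mathbb P(1,1,1,2).$$
Setting $w=z^2$ gives $K(X)^2\subset K(Y)\subset K(X)$. So it suffices to show that $Y$ is rational, for then $K(X)$ lies in the rational function field $K(Y)^{1/2}$.

If $a=0$, then $Q\ne0$ because $X$ is not a cone, and $Y$ is birational to $\mathbb P^2$.

If $a\ne0$, then $Y$ misses the vertex of $\mathbb P(1,1,1,2)$, and its singular points are images of singular points of $X$. So $Y$ is normal, with anti-ample canonical sheaf $\mathcal O_Y(-1)$. A resolution of $Y$ therefore has no pluricanonical forms, and is birationally ruled over a curve. That curve is dominated by a K3 surface, which has trivial Albanese variety, so it is rational. Hence $Y$ is rational.

Unirational surfaces are supersingular by [S].

### 6.2. The non-strange case

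Theorem B gives $24\le2\nu(X)\le\tau(X)\le24$. So $\nu(X)=12$, and every singular point has $\tau_P=2$ and $\kappa=1$.

**Lemma 6.1.** A general plane $H$ meets $W$ in six distinct points which lie on no conic.

*Proof.* Since $\kappa=1$, near each singular point of $X$ the scheme $W$ is contained in a smooth curve. Every one-dimensional component of $W$ meets $X$, necessarily in a singular point. So $W$ is generically reduced along each such component, and $W\cap H$ is reduced for general $H$.

We use the notation of §§3 and 5.1, so that $W\cap H=V(J,g)$. Lemma 3.1 gives $\dim R/\mathfrak c=\dim gT\le 28-24=4$. By Lemma 5.1, $R/\mathfrak c$ is nonzero in degrees $0,1,2,3$. Its Hilbert function is therefore $1,1,1,1$.

So there are independent linear forms $\ell_1,\ell_2$ and scalars $c_1,c_2$ with $\ell_ig=c_if$ in $A$. After taking linear combinations we may assume that $c_1=0$. Then $c_2\ell_1f=\ell_1\ell_2g=0$ in $A$. Since $\ell_1\neq0$ in $A$ and $f$ is a nonzerodivisor, $c_2=0$.

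Hence $gA$ is, up to a shift in degree, a nonzero quotient of $R/(\ell_1,\ell_2)\cong K[t]$. As $A$ has no nonzero submodule of finite length, $gA$ has dimension 1 in each degree $\geq 3$. Since $\Gamma$ has length 7, the ring $A'=A/gA$ has Hilbert polynomial 6.

Comparing Hilbert functions under multiplication by $f$ gives
$$\dim A'/fA'=4\cdot6+\dim\ker(f:A'\to A').$$
The left side is $\dim T/gT=24$. So $f$ is a nonzerodivisor on $A'$, and $(J,g)$ is saturated. It is thus the ideal of the six points of $W\cap H$. It is generated by cubics, so it contains no conic. ∎

Sorting monomials by the parity of their exponents, write
$$F=c\,x_0x_1x_2x_3+\sum_{i<j}x_ix_jL_{ij}^2+q^2,$$
with $c\in K$, linear forms $L_{ij}$ and a quadratic form $q$. For $\{i,j,k,l\}=\{0,1,2,3\}$ we have $F_{ij}=L_{ij}^2+c\,x_kx_l$. The Pfaffian of the alternating matrix $(F_{ij})$ is therefore
$$\mathrm{Pf}=F_{01}F_{23}+F_{02}F_{13}+F_{03}F_{12}=p^2+c\,(F+q^2),\tag{7}$$
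where $p=L_{01}L_{23}+L_{02}L_{13}+L_{03}L_{12}$. Euler's formula gives
$$F_i=\sum_jF_{ij}\,x_j .\tag{8}$$
So the matrix $(F_{ij})$ is singular at each point of $W$, and $\mathrm{Pf}$ vanishes there.

**The coefficient $c$ is nonzero.** Suppose that $c=0$. Then the quadratic form $p$ vanishes at all points of $W$. By Lemma 6.1 it vanishes on a general plane, so $p=0$.

As $x$ runs over $K^4$, the Hessians $(L_{ij}(x)^2)$ form a linear space of alternating forms, all of rank at most 2. Their nonzero members correspond to pairwise meeting lines in the dual $\mathbb P^3$. Such lines are coplanar or concurrent. This gives two cases.

* The Hessians have a common kernel vector $v\neq0$. Then $\partial_vF=0$ by (8), so $X$ is strange, a contradiction.
* The Hessians all have the form $\ell\wedge\ell'$ for one fixed linear form $\ell$. Change coordinates so that $\ell=x_0$. The second partials are still squares of linear forms, and now $F_{ij}=0$ for $i,j\ge1$. By (8), $F_i=x_0L_{0i}^2$ for $i=1,2,3$. The three forms $L_{0i}$ are independent, since $X$ is not strange. So $W$ lies in the union of a plane and a point. Its general plane section is then collinear, contradicting Lemma 6.1.

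**The equation of $X$.** By (7), the quartic $\Phi=\mathrm{Pf}/c$ differs from $F$ by a square, so it has the same partial derivatives as $F$. It also vanishes on $W$, so $V(\Phi)$ is singular along $W$.

For general $H$, the partials of $\Phi|_H$ define the finite scheme $\Gamma$. Hence $\Phi|_H$ defines a reduced plane quartic, and by Lemma 6.1 this curve has at least six singular points. A reduced plane quartic with a component of degree at least 2 has at most five singular points. So the curve is a union of four lines. By Bertini's irreducibility theorem, $\Phi=\ell_0\ell_1\ell_2\ell_3$ is a product of linear forms.

The coefficient of $x_0x_1x_2x_3$ in this product is the permanent of the coefficient matrix of the $\ell_i$. In characteristic 2 the permanent is the determinant. This coefficient equals $c\ne0$, so the $\ell_i$ are independent. Taking them as coordinates gives, with a new $q$,
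$$F=x_0x_1x_2x_3+q^2 .$$

**Singularities and the family.** For such an equation, $W$ is supported on the six edges of the coordinate tetrahedron, and the singular points are the zeros of $q$ on these edges. There are exactly twelve if and only if $q$ has two distinct zeros on each edge, none of them a vertex. This is a nonempty open condition on $q$.

At such a point on the edge $x_0=x_1=0$, the functions $x_0,x_1,q$ are local coordinates, and the equation is $(\text{unit})\,x_0x_1+q^2$. So all twelve points are nodes.

The surface determines the tetrahedron through $W$. Tetrahedra depend on 12 parameters and $q$ on 10. Hence these surfaces form an irreducible family of dimension 22. By §6.1 no strange quartic has singularities $12A_1$, so this family contains all quartics with that configuration.

Finally, let $S$ be the minimal resolution of $X$. The action of Frobenius on $H^2(S,\mathcal O_S)=H^2(X,\mathcal O_X)$ is given by the Hasse invariant. In characteristic 2 this is the coefficient of $x_0x_1x_2x_3$ in $F$, which is nonzero. So $S$ is an ordinary K3 surface.

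### 6.3. The four strange configurations occur

Use coordinates $(x:y:t:z)$ and consider the strange quartics
$$F=xy\bigl(z^2+(x+y)t\bigr)+(t^2+tz+\rho)^2,$$
where $\rho$ is a quadratic form in the ideal $(x,y)$. The nonzero partials are
$$F_x=y(z^2+yt),\qquad F_y=x(z^2+xt),\qquad F_t=xy(x+y).$$
So $W$ consists of the point $(0:0:1:0)$, which is not on $X$, and four disjoint smooth affine curves with parameter $u$:
$$(0:0:u:1),\qquad(0:1:u^2:u),\qquad(1:0:u^2:u),\qquad(1:1:u^2:u).$$
On each curve $F$ is the square of a polynomial in $u$. On the first curve this polynomial is $u^2+u$. On the others it is given by the following table.

| $\rho$ | second curve | third curve | fourth curve | singularities |
|---|---|---|---|---|
| $x^2+y^2$ | $u^4+u^3+1$ | $u^4+u^3+1$ | $u(u^3+u^2+1)$ | $14A_1$ |
| $x^2+yt$ | $u^2(u^2+u+1)$ | $u^4+u^3+1$ | $u^4+u^3+u^2+u+1$ | $12A_1+A_3$ |
| $xt+yt$ | $u^2(u^2+u+1)$ | $u^2(u^2+u+1)$ | $u(u^3+u^2+1)$ | $10A_1+2A_3$ |
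| $x^2+xy$ | $u^3(u+1)$ | $u^4+u^3+1$ | $u(u^3+u^2+1)$ | $11A_1+A_5$ |

The singular points of $X$ are the roots of these polynomials, and all nonzero roots are simple. Each surface is therefore normal with at least 12 singular points, so $\kappa=1$ at all of them by §6.1. The formal curve $C$ of §2 is then the parametrised curve through the point, and a root of multiplicity $m$ gives a singularity of type $A_{2m-1}$. This verifies the last column and completes the proof of Theorem C. ∎

## References

[B1] A. Beauville, *Sur le nombre maximum de points doubles d'une surface dans $\mathbb P^3$ ($\mu(5)=31$)*, Journées de géométrie algébrique d'Angers 1979, Sijthoff & Noordhoff, 1980.

[B2] A. Beauville, *Sur les hypersurfaces dont les sections hyperplanes sont à module constant*, The Grothendieck Festschrift, Vol. I, Birkhäuser, 1990.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge University Press, 1998.

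[C] F. Catanese, *Singularities of normal quartic surfaces I (char = 2)*, arXiv:2106.09988.

[CS2] F. Catanese and M. Schütt, *Singularities of normal quartic surfaces II (char = 2)*, arXiv:2110.03078.

[CS3] F. Catanese and M. Schütt, *Singularities of normal quartic surfaces, III: char = 2, nonsupersingular*, Tunisian J. Math. 5 (2023), 457–478; arXiv:2206.03295.

[DK] I. Dolgachev and S. Kondō, *Desmic quartic surfaces in arbitrary characteristic*, arXiv:2505.01033.

[GK] G.-M. Greuel and H. Kröning, *Simple singularities in positive characteristic*, Math. Z. 203 (1990).

[J] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Progress in Mathematics 42, Birkhäuser, 1983.

[JR] D. Jaffe and D. Ruberman, *A sextic surface cannot have 66 nodes*, J. Algebraic Geom. 6 (1997).

[K] R. Kloosterman, *Maximal families of nodal varieties with defect*, Math. Z. 300 (2022).

[M] Y. Miyaoka, *The maximal number of quotient singularities on surfaces with given numerical invariants*, Math. Ann. 268 (1984).

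[S] T. Shioda, *An example of unirational surfaces in characteristic $p$*, Math. Ann. 211 (1974).
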